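\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hyp}{\mathbf{H}}
\newcommand{\RP}{\mathbb{R}\mathbf{P}}
\newcommand{\mf}{\mathfrak}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
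\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Non-reductive subgroups and cusps of space forms]
{Non-reductive subgroups and cusps of \\ pseudo-Riemannian space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kobayashi's space form conjecture predicts that, for $p,q\geqslant 1$, the pseudo-Riemannian hyperbolic space $\Hyp^{p,q}$ has a compact Clifford--Klein form only if $q\in\{1,3,7\}$. The known topological obstruction leaves infinitely many $p$ for every $q$. We prove that $q\in\{1,3,7\}$ in two related situations. The first is when a connected group, not necessarily reductive, acts properly and cocompactly on $\Hyp^{p,q}$. The second, with five possible exceptional signatures, is when a Clifford--Klein form of $\Hyp^{p,q}$ has a cusp. The conjecture itself is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and our approach}

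Let $G/H$ be a homogeneous space. A \emph{Clifford--Klein form} of $G/H$ is a quotient $\Gamma\bs G/H$ by a discrete subgroup of $G$ acting properly and freely. We are mainly concerned with the space $\Hyp^{p,q}$ of negative lines in $\R^{p,q+1}$. It has signature $(p,q)$, constant curvature $-1$, and isometry group $\PO(p,q+1)$. Throughout, $p,q\geqslant 1$.

The groups $\SU(k,1)$, $\Sp(k,1)$ and $\Spin(8,1)$ act properly and transitively on $\Hyp^{p,q}$ for
\begin{equation}\label{eq:list}
(p,q)=(2k,1),\quad (4k,3),\quad (8,7),
\end{equation}
respectively (see \cite{KY05}). Their uniform lattices give compact Clifford--Klein forms. Their non-uniform lattices give forms of finite volume with cusps.

\begin{conj}[Kobayashi \cite{Kob01}]\label{conj}
$\Hyp^{p,q}$ admits a compact Clifford--Klein form only if $(p,q)$ appears in \eqref{eq:list}.
\end{conj}

Let $\rho$ be the Hurwitz--Radon function: if $p/2^{4a+b}$ is an odd integer and $0\leqslant b\leqslant 3$, then $\rho(p)=8a+2^b$.

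\begin{fact}[Kassel--Morita--Tholozan \cite{KMT26}]\label{fact:KMT}
If $\Hyp^{p,q}$ admits a compact Clifford--Klein form, then $q+1\leqslant\rho(p)$.
\end{fact}

For each $q$ this inequality holds for infinitely many $p$. It also suffices for the existence of compact forms of the associated tangential space \cite{KY05}. So the tangential space cannot explain why $q$ should be $1$, $3$ or $7$.

Morita \cite{Mor21} showed that non-reductive subgroups carry information on Clifford--Klein forms which reductive ones miss, and he also drew attention to forms of finite volume. We study the space form problem in these two directions. In both of them a unipotent group of dimension $p-1$ acts properly on $\Hyp^{p,q}$. Its Lie bracket, which is absent from the tangential space, produces a large space of invertible matrices of size $q+1$. This leads to a Hurwitz--Radon condition on $q+1$, in addition to the one on $p$.

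\subsection{Main results}

\begin{thm}\label{thm:connected}
Suppose that a closed subgroup of $\PO(p,q+1)$ with finitely many connected components acts properly and cocompactly on $\Hyp^{p,q}$. Then $q\in\{1,3,7\}$, and $q+1$ divides $p$.
\end{thm}

For $q\neq7$ the converse holds by \eqref{eq:list}. Exchanging the roles of the two subgroups gives a statement on homogeneous spaces of non-reductive type.

\begin{cor}\label{cor:dual}
Let $\Gamma$ be a uniform lattice of $\SO_0(p,q)$. If $\Gamma$ acts properly and cocompactly on $\SO_0(p,q+1)/L$ for some closed connected subgroup $L$, then $q\in\{1,3,7\}$, and $q+1$ divides $p$.
\end{cor}

We use a broad notion of cusp, which involves neither a metric nor a product structure on the end.

\begin{defn}\label{defn:cusp}
Let $G$ be a linear reductive Lie group and $M=\Gamma\bs G/H$ a connected Clifford--Klein form. A \emph{cusp} of $M$ is a closed, connected, non-compact submanifold $C$ of codimension zero with compact boundary, such that the image $\Delta$ of $\pi_1(C)$ in $\Gamma$ satisfies the following:
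\begin{itemize}
\item $\Delta$ is virtually nilpotent and has infinite index in $\Gamma$.
\item All eigenvalues of all elements of $\Delta$ have modulus one.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:cusp}
Suppose that some Clifford--Klein form of $\Hyp^{p,q}$ has a cusp. Then one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $q\in\{1,3,7\}$, and $q+1$ divides $p$.
\item $(p,q)$ is one of $(4,2)$, $(8,4)$, $(8,5)$, $(8,6)$, $(16,8)$.
\end{enumerate}
\end{thm}

The pairs in (ii) all satisfy $p\leqslant 2q$. Hence we obtain:

\begin{cor}\label{cor:cusp}
Let $p>2q$ and $q\neq7$. Then $\Hyp^{p,q}$ admits a Clifford--Klein form of finite volume with a cusp if and only if $(p,q)$ appears in \eqref{eq:list}.
\end{cor}

One step of the proof works for every homogeneous space $G/H$ of reductive type. Let $K\supset K_H$ be maximal compact subgroups of $G$ and $H$. Recall that $G/H$ is a vector bundle over $K/K_H$ \cite{Kob89}. We denote its rank by $d$.

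\begin{thm}\label{thm:general}
Let $G/H$ be a connected homogeneous space of reductive type. If some Clifford--Klein form of $G/H$ has a cusp, then the sphere bundle of $G/H\to K/K_H$ is fibre-homotopically trivial.
\end{thm}

Thus the non-triviality results of \cite{KMT26} also exclude cusps. For example, the complex sphere $\SO(k+1,\C)/\SO(k,\C)$ has no form with a cusp unless $k\in\{1,3,7\}$.

\begin{rmk}
We fall short of Conjecture~\ref{conj}: our arguments need a unipotent subgroup, and do not apply to discrete cocompact groups. We also do not decide the signatures $(8k,7)$ with $k\geqslant2$, or whether the pairs in Theorem~\ref{thm:cusp}~(ii) occur.
\end{rmk}

\subsection{Related previous results}

\begin{enumerate}[label=(\roman*)]
\item For a \emph{reductive} subgroup, Theorem~\ref{thm:connected} follows from Tojo's classification \cite{Toj19}, which gives exactly the list \eqref{eq:list}. See Kannaka--Tojo \cite{KaT26} for the role of $\rho$ in proper actions of semisimple groups.
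\item For $q=1$, Oh--Witte \cite{OW00} found families of non-reductive subgroups acting properly and cocompactly, and Iozzi--Witte Morris \cite{IW04} studied such subgroups in real rank two. So the non-reductive case contains more than the reductive examples and their minimal parabolic subgroups.
\item Theorem~\ref{thm:general} is the analogue for cusps of the main theorem of \cite{KMT26}. The idea of trivializing the sphere bundle and then applying Adams's theorem is taken from that paper.
\item Kassel--Tholozan \cite{KT24} proved that cocompact proper actions are sharp. We use this in Section~\ref{sect:connected}. Further restrictions on compact forms of $\Hyp^{p,q}$, under an additional Anosov hypothesis, were obtained by Li \cite{Li26}.
\end{enumerate}

\subsection{Outline of the paper}

Section~\ref{sect:prelim} lists the results that we quote. Section~\ref{sect:ends} treats unipotent groups with a two-ended quotient and proves Theorem~\ref{thm:general}. Section~\ref{sect:algebra} contains the main algebraic argument. Theorems~\ref{thm:cusp} and \ref{thm:connected} are proved in Sections~\ref{sect:cusp} and \ref{sect:connected}. Section~\ref{sect:questions} contains some open questions.

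\section{Preliminaries}\label{sect:prelim}

We put
\[
n=q+1,\qquad m=p-n,\qquad V=\R^{p,n},
\]
and write $\langle\cdot,\cdot\rangle$ for the bilinear form of $V$. A vector $w$ is \emph{negative} if $\langle w,w\rangle<0$.

\subsection{Non-singular bilinear maps}

A bilinear map $f$ is \emph{non-singular} if $f(x,y)=0$ implies $x=0$ or $y=0$.

\begin{fact}[Adams \cite{Ada62}; see also \cite{ALP65}]\label{fact:Adams}
\begin{enumerate}[label=(\arabic*)]
\item A linear space of real $n\times n$ matrices whose non-zero elements are all invertible has dimension at most $\rho(n)$.
\item If there is a continuous map $\RP^{p+q}/\RP^{p-1}\to S^p$ of degree $\pm1$ on the bottom sphere $\RP^p/\RP^{p-1}$, then $q+1\leqslant\rho(p)$.
\end{enumerate}
\end{fact}

\begin{fact}[Hopf \cite{Hop41}, Stiefel]\label{fact:Hopf}
If there is a non-singular bilinear map $\R^a\times\R^b\to\R^c$, then $(x+y)^c=0$ in $\mathbb{F}_2[x,y]/(x^a,y^b)$.
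\end{fact}

All the coefficients of $(x+y)^7$ are odd. Hence $c\leqslant7$ implies $a+b\leqslant8$, for $a,b\geqslant1$.

\subsection{Proper actions}

Let $G$ be a connected linear semisimple Lie group, with Iwasawa decomposition $G=KAN$ and Cartan projection $\mu$.

\begin{fact}[see {\cite[\S3]{IW04}}]\label{fact:triangular}
Let $L$ be a closed connected subgroup of $G$. After conjugating $L$, there exist a closed connected subgroup $S$ of $AN$ and a compact subset $D$ of $G$ with $L\subset SD$ and $S\subset LD$.
\end{fact}

In particular, if $L$ acts properly and cocompactly on a space, then so does $S$.

\begin{fact}[Kassel--Tholozan \cite{KT24}]\label{fact:sharp}
Let $S$ be any closed subgroup of $G$, and let $\Gamma$ be a discrete subgroup acting properly and cocompactly on $G/S$. Then there are $c,c'>0$ such that
\[
\operatorname{dist}(\mu(\gamma),\mu(S))\geqslant c\|\mu(\gamma)\|-c'\qquad(\gamma\in\Gamma).
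\]
\end{fact}

We also use the Calabi--Markus phenomenon \cite{Kob89}: if $p<n$, only compact groups act properly on $\Hyp^{p,q}$.

\section{Unipotent groups with a two-ended quotient}\label{sect:ends}

We say that a locally compact space has \emph{at least two ends} if the complement of some compact set is a disjoint union of two open sets, neither of which is relatively compact.

\begin{prop}\label{prop:ends}
Let $G/H$ be a connected homogeneous space of reductive type. Let $U$ be a connected unipotent subgroup of $G$ acting properly on $G/H$, and assume that $U\bs G/H$ has at least two ends. Then:
\begin{enumerate}[label=(\arabic*)]
\item $\dim U=d-1$.
\item The sphere bundle of $G/H\to K/K_H$ is fibre-homotopically trivial.
\item If $G/H=\Hyp^{p,q}$, then $\dim U=p-1$ and $n\leqslant\rho(p)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $B=U\bs G/H$ and $k=\dim U$. The group $U$ is contractible and has no non-trivial compact subgroup. So it acts freely, and $G/H$ is diffeomorphic to $B\times\R^k$. Therefore
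\[
H^j_c(G/H)\cong H^{j-k}_c(B)
\]
with any coefficients. By the Thom isomorphism, $H_c^j(G/H;\Z)=0$ for $j<d$, and $H^d_c(G/H;\mathbb{F}_2)\neq0$. Moreover, restriction to a fibre identifies $H^d_c(G/H;\Z)$ with $\Z$ if the bundle is orientable, and this group vanishes otherwise.

Let $H^0_\infty(B)$ be the direct limit of $H^0(B\smallsetminus D;\Z)$ over compact sets $D$. There is an exact sequence
\[
0\to H^0(B;\Z)\to H^0_\infty(B)\to H^1_c(B;\Z)\to H^1(B;\Z).
\]
The hypothesis gives $H^1_c(B;\Z)\neq0$, so $k+1\geqslant d$. As $B$ is connected and non-compact, $H^0_c(B;\mathbb{F}_2)=0$, so $d-k\geqslant1$. This proves (1), and shows that $H^1_c(B;\Z)\cong H^d_c(G/H;\Z)\cong\Z$.

Since $H^1(B;\Z)$ is torsion-free, the non-zero map $H^0_\infty(B)\to H^1_c(B;\Z)$ is onto. Thus $B$ has exactly two ends. Let $f\colon B\to\R$ be a proper function tending to $+\infty$ at one end and to $-\infty$ at the other. It pulls back a generator of $H^1_c(\R;\Z)$ to a generator of $H^1_c(B;\Z)$. Hence
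\[
\Phi=f\times\mathrm{id}\colon G/H\cong B\times\R^{d-1}\to\R^d
\]
is a proper map of degree $\pm1$ on every fibre of $G/H\to K/K_H$. On a sphere bundle of large radius, $\Phi/\|\Phi\|$ is defined and has degree $\pm1$ on every fibre. Now (2) follows from Dold's theorem \cite[Th.~6.3]{Dol63}.

For $\Hyp^{p,q}$ we have $d=p$. Its one-point compactification is $\RP^{p+q}/\RP^{p-1}$, and the compactification of a fibre is the bottom sphere. So (3) follows from Fact~\ref{fact:Adams}~(2).
\end{proof}

\begin{lem}\label{lem:cusp}
If $M=\Gamma\bs G/H$ has a cusp, then some subgroup $U$ satisfies the hypotheses of Proposition~\ref{prop:ends}.
\end{lem}

\begin{proof}
Let $C$ and $\Delta$ be as in Definition~\ref{defn:cusp}. The cusp lifts homeomorphically to a closed subset $C'$ of the infinite cover $\Delta\bs G/H$ of $M$. A fibre of this cover over a point of $C$ is an infinite closed discrete set, and it meets $C'$ only once. So neither $C'$ nor its complement is relatively compact. Since $\partial C'$ is compact, $\Delta\bs G/H$ has at least two ends. The same is true of its finite covers.

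Replace $\Delta$ by a finite-index subgroup whose Zariski closure is connected and nilpotent. This closure is the direct product of a torus and a unipotent group. Let $U$ be the group of real points of the unipotent factor. The semisimple parts of the elements of $\Delta$ are simultaneously diagonalizable over $\C$, with eigenvalues of modulus one. So their closure $T$ is a compact group commuting with $U$. Passing again to a finite-index subgroup, we may assume that $T$ is connected.

The projection of $\Delta\subset T\times U$ to $U$ is discrete and Zariski dense, hence cocompact \cite[Ch.~II]{Rag72}. Thus $\Delta$ is cocompact in $T\times U$, and $T\times U$ acts properly on $G/H$. The two maps
\[
\Delta\bs G/H\longrightarrow(T\times U)\bs G/H\longleftarrow U\bs G/H
\]
are proper and surjective, with connected fibres. Hence $U\bs G/H$ also has at least two ends.
\end{proof}

Theorem~\ref{thm:general} follows from Lemma~\ref{lem:cusp} and Proposition~\ref{prop:ends}~(2).

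\section{Unipotent subgroups of maximal dimension}\label{sect:algebra}

In this section $p\geqslant n\geqslant2$, and $U$ is a connected unipotent subgroup of $\SO_0(p,n)$ acting freely on $\Hyp^{p,q}$. Its Lie algebra $\mf{u}$ therefore has the following property:
\begin{equation}\label{eq:free}
Xw\neq0\quad\text{for all }X\in\mf{u}\smallsetminus\{0\}\text{ and all negative }w\in V.
\end{equation}

\subsection{The evaluation maps}

Being unipotent, $U$ preserves an isotropic subspace $\xi$ of dimension $n$. Fix one, and put
\[
E=\xi^\perp/\xi,\qquad W=V/\xi^\perp,\qquad W_0=\{e\in W\mid\mf{u}e=0\}.
\]
The space $E$ is Euclidean of dimension $m$. So $U$ acts trivially on it, that is, $\mf{u}\xi^\perp\subset\xi$. The space $W$ is dual to $\xi$, and $W_0\neq0$ by Engel's theorem. Every non-zero $e\in W$ has a negative lift to $V$.

Let $X\in\mf{u}$ and $e\in W_0$, and let $w$ be a lift of $e$. Then $Xw\in\xi^\perp$, and we set
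\[
Y_Xe=Xw\bmod\xi\ \in E.
\]
This does not depend on the lift, and defines a linear map $Y_X\colon W_0\to E$.

\begin{lem}\label{lem:eval}
We have $\dim U\leqslant p-1$. If equality holds, then for every non-zero $e\in W_0$ the map
\[
\mf{u}\to E,\qquad X\mapsto Y_Xe
\]
is surjective, and its kernel has dimension $n-1$.
\end{lem}

\begin{proof}
Let $w$ be a negative lift of $e$. By \eqref{eq:free}, $X\mapsto Xw$ embeds $\mf{u}$ into $\xi^\perp\cap w^\perp$. This space has dimension $p-1$. Since $\xi\not\subset w^\perp$, it maps onto $E$, with kernel $\xi\cap w^\perp$.
\end{proof}

We call $U$ \emph{horospherical with respect to $\xi$} if $\mf{u}\xi=0$, or equivalently $W_0=W$. This means that $U$ lies in the unipotent radical of the stabilizer of $\xi$.

\subsection{The horospherical case}

\begin{prop}\label{prop:horo}
If $\dim U=p-1$ and $U$ is horospherical with respect to $\xi$, then $n\in\{2,4,8\}$.
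\end{prop}

\begin{proof}
Let $\mf{z}=\{Z\in\mf{u}\mid Y_Z=0\}$ and $r=\dim\mf{z}$. An element $Z\in\mf{z}$ maps $V$ into $\xi$, and so it kills $\xi^\perp$. It therefore defines a skew-symmetric form on $W$,
\[
A_Z(e,e')=\langle Zw,w'\rangle,
\]
where $w,w'$ are lifts of $e,e'$. We also regard $A_Z$ as a map $W\to W^*$. By \eqref{eq:free}, $A_Z$ is invertible if $Z\neq0$. Together with an inner product on $W$, these forms span a space of dimension $r+1$ whose non-zero elements are invertible. Fact~\ref{fact:Adams}~(1) gives
\begin{equation}\label{eq:rho}
r+1\leqslant\rho(n).
\end{equation}
If $r=n-1$, then $\rho(n)=n$, and we are done. Assume from now on that $r<n-1$.

For $X,X'\in\mf{u}$ we have $[X,X']\in\mf{z}$, and skew-symmetry of $X$ and $X'$ gives
\begin{equation}\label{eq:bracket}
A_{[X,X']}(e,e')=\langle Y_Xe,Y_{X'}e'\rangle-\langle Y_{X'}e,Y_Xe'\rangle.
\end{equation}
Take any non-zero $e_0\in W$. By Lemma~\ref{lem:eval} and $r<n-1$, there is an $X\in\mf{u}$ with $Y_Xe_0=0$ and $Y_X\neq0$. Put $F=\ker Y_X$, and let $\Ann F\subset W^*$ be its annihilator. Both spaces are non-zero.

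Let $e\in F\smallsetminus\{0\}$. Then \eqref{eq:bracket} reads
\[
A_{[X,X']}(e,\cdot)=-\langle Y_{X'}e,Y_X(\cdot)\rangle.
\]
As $X'$ varies, $Y_{X'}e$ runs through the whole of $E$, by Lemma~\ref{lem:eval}. Consequently
\begin{equation}\label{eq:ann}
\Ann F\subset\{A_Ze\mid Z\in\mf{z}\}\qquad(e\in F\smallsetminus\{0\}).
\end{equation}
In particular $n-\dim F\leqslant r$. Next, fix a non-zero $\varphi\in\Ann F$. By \eqref{eq:ann}, $F\smallsetminus\{0\}$ lies in the image of the smooth map
\[
\mf{z}\smallsetminus\{0\}\to W,\qquad Z\mapsto A_Z^{-1}\varphi,
\]
so $\dim F\leqslant r$. Adding the two inequalities gives $2r\geqslant n$. By \eqref{eq:rho} we get $\rho(n)\geqslant n/2+1$, which holds only for $n=2,4,8,16$.

It remains to exclude $n=16$. In that case $r=\dim F=8$, so \eqref{eq:ann} is an equality. For non-zero $e\in W$, put
\[
F_e=\{e'\in W\mid A_Z(e,e')=0\text{ for all }Z\in\mf{z}\}.
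\]
We have shown that $F_e=F$ for every $e\in F\smallsetminus\{0\}$. Since $e_0$ was arbitrary, $e\in F_e$ for all $e$, and the $8$-dimensional subspaces $F_e$ partition $W\smallsetminus\{0\}$. For $Z\neq0$, the map $A_Z$ sends $F_e$ isomorphically onto $\Ann F_e$.

Let $\mathcal{K}$ be the algebra of endomorphisms of $W$ that preserve every $F_e$. For a fixed $Z_0\neq0$ it contains all the maps $A_{Z_0}^{-1}A_Z$, so $\dim\mathcal{K}\geqslant8$. On the other hand, $\mathcal{K}$ is a division algebra, by a classical argument on translation planes \cite{And54}. Indeed, suppose that $g\in\mathcal{K}$ kills some $e\neq0$. For $x\notin F_e$ we have $F_x\neq F_{x+e}$, and hence
\[
gx=g(x+e)\in F_x\cap F_{x+e}=0.
\]
So $g=0$. By Frobenius's theorem $\dim\mathcal{K}\leqslant4$, a contradiction.
\end{proof}

\subsection{The non-horospherical case}

\begin{prop}\label{prop:nonhoro}
If $\dim U=p-1$ and $U$ is not horospherical with respect to $\xi$, then $m\leqslant2n-2$. If moreover $n\leqslant7$, then $m\leqslant7$.
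\end{prop}

\begin{proof}
Put $\mf{d}=[\mf{u},\mf{u}]$. We first show that
\begin{equation}\label{eq:bound}
m\leqslant\dim\mf{d}+\dim W_0.
\end{equation}
Since $W_0\neq W$, Engel's theorem gives an $e_1\in W\smallsetminus W_0$ with $\mf{u}e_1\subset W_0$. Choose $X_0\in\mf{u}$ such that $e=X_0e_1$ is non-zero, and let $w_1$ be a lift of $e_1$. For any $X\in\mf{u}$, the vectors $X_0w_1$ and $Xw_1$ are lifts of elements of $W_0$. Hence $[X,X_0]w_1\in\xi^\perp$, and
\[
Y_Xe=\bigl([X,X_0]w_1\bmod\xi\bigr)+Y_{X_0}(Xe_1).
\]
By Lemma~\ref{lem:eval} the left-hand side takes every value in $E$. This proves \eqref{eq:bound}.

Now let $V^-$ be a negative definite subspace of dimension $n$, and let $\pr\colon V\to V^-$ be the orthogonal projection, which is injective on $\xi$. Every $e\in W$ has a unique lift $w_e\in V^-$. If $e\in W_0$, then $\mf{u}w_e\subset\xi^\perp$, so $\mf{d}w_e\subset\xi$. Consider the bilinear map
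\[
(\mf{d}\oplus\R)\times W_0\to V^-,\qquad((Z,t),e)\mapsto\pr(Zw_e)+tw_e.
\]
The two summands are orthogonal. By \eqref{eq:free}, the first is non-zero if $Z$ and $e$ are non-zero. So the map is non-singular, and in particular $\dim\mf{d}\leqslant n-1$. As $\dim W_0\leqslant n-1$, the first assertion follows from \eqref{eq:bound}. If $n\leqslant7$, Fact~\ref{fact:Hopf} gives $\dim\mf{d}+1+\dim W_0\leqslant8$, and the second assertion follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:cusp}}\label{sect:cusp}

By Lemma~\ref{lem:cusp} and Proposition~\ref{prop:ends}, we have $n\leqslant\rho(p)$, and a connected unipotent group $U$ of dimension $p-1$ acts properly on $\Hyp^{p,q}$. We lift $U$ to $\SO_0(p,n)$. Since $p\geqslant\rho(p)\geqslant n$, Section~\ref{sect:algebra} applies.

If $n\in\{2,4,8\}$, then $n\leqslant\rho(p)$ means that $n$ divides $p$, and (i) holds.

Otherwise $U$ is not horospherical, by Proposition~\ref{prop:horo}. Proposition~\ref{prop:nonhoro} then gives $p\leqslant3n-2$. The inequality $n\leqslant\rho(p)$ forces $p$ to be divisible by $4$ if $n=3$, by $8$ if $n=5,6,7$, and by $16$ if $n=9$. It forces $p\geqslant32$ if $n=10$, and $p\geqslant64$ if $11\leqslant n\leqslant16$. For $n\geqslant17$ it gives $p\geqslant2^{(n-2)/2}$. So $n\geqslant10$ is impossible, and $(p,n)$ is one of
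\[
(4,3),\ (8,5),\ (8,6),\ (8,7),\ (16,6),\ (16,7),\ (16,9).
\]
The pairs $(16,6)$ and $(16,7)$ have $n\leqslant7$ and $m>7$, so Proposition~\ref{prop:nonhoro} excludes them. The other five pairs are those of (ii). \qed

\begin{rmk}\label{rmk:twostep}
If $p\geqslant3q+2$, Proposition~\ref{prop:nonhoro} shows that $U$ is horospherical. The group $\Delta$ of every cusp is then virtually nilpotent of class at most two.
\end{rmk}

\section{Proof of Theorem~\ref{thm:connected}}\label{sect:connected}

Put $G=\SO_0(p,n)$ and $H=\SO_0(p,q)$, so that $G/H$ is a double cover of $\Hyp^{p,q}$. By Fact~\ref{fact:triangular}, some closed connected subgroup $S$ of $AN$ acts properly and cocompactly on $\Hyp^{p,q}$. As $S$ is non-compact, we have $p\geqslant n$. Put $U=S\cap N$. It is a connected normal subgroup of $S$.

For $g\in G$, let $\lambda_1(g)\geqslant\dots\geqslant\lambda_n(g)\geqslant0$ be the logarithms of the $n$ largest singular values of $g$. The set $\mu(H)$ is defined by $\lambda_n=0$. Let $\Gamma$ be a uniform lattice of $H$, which exists by Borel's theorem. It acts properly and cocompactly on $G/S$, and $\mu(H)$ lies within a bounded distance of $\mu(\Gamma)$. Fact~\ref{fact:sharp} therefore gives $c,c'>0$ such that
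\begin{equation}\label{eq:sharp}
\lambda_n(g)\geqslant c\lambda_1(g)-c'\qquad(g\in S).
\end{equation}

\subsection{Reduction to a unipotent group}

\begin{lem}\label{lem:codim}
We have $S/U\cong\R$, $\dim U=p-1$, and $n\leqslant\rho(p)$.
\end{lem}

\begin{proof}
Identify $\mf{a}$ with $\R^n$ in the usual way, and let $\mf{t}$ be the projection of $\mf{s}$ to $\mf{a}$. Suppose that $X\in\mf{s}$ projects to $(t_1,\dots,t_n)$. As $k\to\infty$, the numbers $\lambda_i(\exp kX)/k$ tend to the $|t_i|$, arranged in decreasing order. By \eqref{eq:sharp}, a non-zero element of $\mf{t}$ has no zero coordinate. Hence $\dim\mf{t}\leqslant1$.

Suppose that $S=U$. Then $\Hyp^{p,q}$ is the product of $U$ and a closed manifold. Comparing the lowest degrees in which $H^*_c(\,\cdot\,;\mathbb{F}_2)$ is non-zero, we get $\dim U=p$. This contradicts Lemma~\ref{lem:eval}.

So $S/U\cong\R$. This group acts properly and cocompactly on $U\bs\Hyp^{p,q}$, which is therefore the product of $\R$ and a closed manifold. Now apply Proposition~\ref{prop:ends}.
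\end{proof}

Choose an element of $\mf{s}\smallsetminus\mf{u}$ and write its Jordan decomposition as $T+X_0$. Here $T\neq0$ is diagonalizable over $\R$, and $X_0$ is nilpotent and commutes with $T$. The element $T$ normalizes $\mf{u}$. Let $V_t$ and $\mf{u}_t$ be the $t$-eigenspaces of $T$ in $V$ and of $\ad T$ in $\mf{u}$. If $R\in\mf{g}$ is diagonalizable over $\R$, we write $\xi(R)$ for the sum of its eigenspaces in $V$ with positive eigenvalue.

\begin{lem}\label{lem:weights}
After possibly replacing $T+X_0$ by its negative, the following hold for $\xi=\xi(T)$:
\begin{enumerate}[label=(\arabic*)]
\item $\dim\xi=n$, and $\mf{u}_\alpha=0$ for $\alpha\leqslant0$.
\item $\ker X\subset\xi^\perp$ for every $\alpha$ and every non-zero $X\in\mf{u}_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X\in\mf{u}_\alpha$ be non-zero. By the graded Jacobson--Morozov theorem, there is an $\mf{sl}_2$-triple $(h,X,X^-)$ with $[T,h]=0$ and $[T,X^-]=-\alpha X^-$. Then $T'=T-\frac{\alpha}{2}h$ commutes with the triple. Consider the convex cone
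\[
\mathcal{C}=\{(s,u)\in\R^2\mid u\geqslant|s\alpha|/2\}.
\]
For $(s,u)\in\mathcal{C}$, the Cartan decomposition of an upper triangular matrix in $\SL(2,\R)$ gives a $\tau\in\R$ such that
\[
\exp(sT)\exp(\tau X)=k_1\exp(sT'+uh)k_2,
\]
where $k_1,k_2$ lie in the image of $\SO(2)$. The product of this element with $\exp(sX_0)$ on the left belongs to $S$, and $\exp(sX_0)$ grows polynomially in $s$.

Fix $(s,u)\in\mathcal{C}\smallsetminus\{0\}$, so that $sT'+uh\neq0$. Apply \eqref{eq:sharp} to the elements of $S$ obtained from $(ks,ku)$, and let $k\to\infty$. We find that $sT'+uh$ has exactly $n$ positive eigenvalues, counted with multiplicity. These operators are simultaneously diagonalizable, and $\mathcal{C}\smallsetminus\{0\}$ is connected. Hence $\xi(sT'+uh)$ is independent of $(s,u)$, and equals $\xi(h)$.

Taking $(s,u)=(\pm1,|\alpha|/2)$, we obtain $\xi(T)=\xi(h)$ if $\alpha\geqslant0$, and $\xi(-T)=\xi(h)$ if $\alpha\leqslant0$. So $\alpha\neq0$. Also, $\ker X$ lies in the sum of the non-negative eigenspaces of $h$, which is $\xi(h)^\perp$.

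Suppose that weights of both signs occur in $\mf{u}$. Then every $U$-fixed vector lies in $\xi(T)^\perp\cap\xi(-T)^\perp=V_0$, which is positive definite. But $U\subset N$ fixes a non-zero isotropic vector. So only one sign occurs, and the lemma follows.
\end{proof}

\subsection{End of the proof}

If $m=0$, then $n\leqslant\rho(n)$ by Lemma~\ref{lem:codim}. So $p=n\in\{2,4,8\}$, and we are done. Assume that $m\geqslant1$.

Rescale $T$ so that its smallest positive eigenvalue on $V$ is $1$. Put $d_t=\dim V_t=\dim V_{-t}$, so that $d_0=m$. Lemma~\ref{lem:weights}~(2) says that the bilinear maps
\begin{equation}\label{eq:graded}
\mf{u}_\alpha\times V_{-t}\to V_{\alpha-t}\qquad(t>0)
\end{equation}
are non-singular.

Take a non-zero $e\in V_{-1}$. The map $X\mapsto Xe$ embeds $\mf{u}$ into $\xi^\perp\cap e^\perp$. Both spaces have dimension $p-1$, so it is an isomorphism. Comparing eigenspaces, we get
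\[
\dim\mf{u}_1=m,\qquad\dim\mf{u}_{t+1}=d_t\quad(t>1).
\]
A non-zero element of $\mf{u}_1$ embeds $V_{-t}$ into $V_{1-t}$ for every $t>0$. It follows that the positive eigenvalues of $T$ are $1,2,\dots,s$ for some integer $s$, and that
\[
m\geqslant d_1\geqslant\dots\geqslant d_s\geqslant1.
\]

We claim that $s=1$. Suppose that $s\geqslant2$. Then \eqref{eq:graded} with $(\alpha,t)=(1,2)$ gives $m\leqslant d_1$, and with $(\alpha,t)=(s+1,1)$ it gives $d_1\leqslant d_s$. Hence all the $d_j$ equal $m$, so $n=sm$ and $p=(s+1)m$.
\begin{itemize}
\item If $s$ is even, then $\rho(p)=\rho(m)\leqslant m<n$. This contradicts Lemma~\ref{lem:codim}.
\item If $s$ is odd, put $j=(s+1)/2$ and take a non-zero $e'\in V_{-j}$. The map $Z\mapsto Ze'$ embeds $\mf{u}_{s+1}$, of dimension $m$, into $V_j\cap e'^\perp$, of dimension $m-1$. This is absurd.
\end{itemize}
So $s=1$ and $\xi=V_1$. As $\mf{u}$ has only positive weights, $\mf{u}\xi=0$. Proposition~\ref{prop:horo} gives $n\in\{2,4,8\}$, and then $n\leqslant\rho(p)$ shows that $n$ divides $p$. \qed

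\begin{proof}[Proof of Corollary~\ref{cor:dual}]
Since $\Gamma$ is cocompact in $H$, the group $H$ acts properly and cocompactly on $G/L$. Equivalently, $L$ acts properly and cocompactly on $G/H$. Now apply Theorem~\ref{thm:connected}.
\end{proof}

\section{Some remarks and open questions}\label{sect:questions}

\subsection{The case $q=7$}

Suppose that a connected group acts properly and cocompactly on $\Hyp^{8k,7}$ with $k\geqslant2$, or that a form of $\Hyp^{8k,7}$ with $k\geqslant3$ has a cusp. By Section~\ref{sect:connected} and Remark~\ref{rmk:twostep}, the unipotent group involved is horospherical. This leads to a question of linear algebra.

\begin{ques}
For $k\geqslant2$, is there a horospherical subgroup $U\subset\SO_0(8k,8)$ of dimension $8k-1$, in the sense of Section~\ref{sect:algebra}, that acts freely on $\Hyp^{8k,7}$?
\end{ques}

A negative answer would reduce the conclusion of Theorem~\ref{thm:connected} to exactly the list \eqref{eq:list}.

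\subsection{Cusps and finite volume}

The five pairs in Theorem~\ref{thm:cusp}~(ii) can arise only from non-horospherical groups. In Section~\ref{sect:connected} such groups were excluded by means of the grading defined by $T$, which a cusp does not provide.

\begin{ques}
\begin{enumerate}[label=(\arabic*)]
\item Can a Clifford--Klein form in one of these five signatures have a cusp?
\item Does every non-compact Clifford--Klein form of $\Hyp^{p,q}$ of finite volume have a cusp?
\end{enumerate}
\end{ques}

If the answer to (2) is yes, then Corollary~\ref{cor:cusp} applies to all non-compact forms of finite volume.

\end{document}
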